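\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\setlist{noitemsep}

\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{obs}[theo]{Observation}

\title{The optimal lower bound on the order of the largest induced linear forest in triangle-free planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every triangle-free planar graph of order $n\ge 2$, except $K_{2,3}$, has an induced linear forest on at least $\lceil \frac n2\rceil+1$ vertices. This is best possible for every $n$, and improves the bound $\frac{5n+8}{11}$ of Dross, Montassier and Pinlou. We deduce it from the bound $\frac{5n-m}{6}$, which we prove for all connected triangle-free planar graphs of order $n$ and size $m$ outside an explicit family.
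\end{abstract}

\section{Introduction}
All graphs are finite and simple. A \emph{linear forest} is a disjoint union of paths, and $\ell(G)$ denotes the largest order of an induced linear forest of a graph $G$.

Much of the work on induced forests in planar graphs stems from the conjecture of Albertson and Berman~\cite{AB} that half of the vertices can always be kept. Borodin's acyclic colouring theorem~\cite{Borodin} gives two fifths. The conjecture was recently disproved by Jung~\cite{Jung} and by Makarov~\cite{Makarov}, and the ratio is now known to be at most $\frac{25}{52}$~\cite{CGJ}. For triangle-free graphs of order $n$ and size $m$, Alon, Mubayi and Thomas~\cite{AMT} found an induced forest of order $n-\frac m4$. For triangle-free planar graphs, Le~\cite{Le} obtained $\frac{5n}{9}$.

Less is known when the forest must be linear. The optimal ratio is $\frac47$ for outerplanar graphs~\cite{Pelsmajer}; see~\cite{CP} for graphs of bounded treewidth and~\cite{JP} for bounds in terms of the degree sequence. For planar graphs, a theorem of Poh~\cite{Poh} gives $\frac13$, and Chappell conjectured $\frac49$ (see~\cite{DMP}). Liu and Xu~\cite{LX} partitioned every triangle-free planar graph into a forest and a linear forest, without control on the orders of the parts.

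The closest earlier work is that of Dross, Montassier and Pinlou~\cite{DMP}. They proved that triangle-free planar graphs satisfy $\ell(G)\ge\frac{9n-2m}{11}$, which gives $\frac{5n+8}{11}$; to our knowledge these were the best bounds so far. They also constructed, for every $n\ge2$, a triangle-free planar graph with $\ell(G)=\lceil\frac n2\rceil+1$. For $n=2k$ it is the graph $G_k$, of size $4k-4$, obtained from a path on $k$ vertices by replacing every vertex with two non-adjacent twins. For odd $n$ one adds an isolated vertex. In this paper we show that their construction is extremal.

A \emph{$K_{2,3}$-tree} is a connected graph obtained from $k\ge1$ disjoint copies of $K_{2,3}$ by adding $k-1$ edges. It has $n=5k$, $m=7k-1$ and $\ell=3k=\frac{5n-m-1}{6}$ (see Observation~\ref{bad}). Our main result is the following.

\begin{theo}\label{main}
Let $G$ be a connected triangle-free planar graph of order $n$ and size $m$. If $G$ is not a $K_{2,3}$-tree, then $\ell(G)\ge\frac{5n-m}{6}$.
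\end{theo}

\begin{cor}\label{half}
Every triangle-free planar graph $G\ne K_{2,3}$ of order $n\ge2$ satisfies $\ell(G)\ge\lceil\frac n2\rceil+1$.
\end{cor}

\begin{proof}
The integer $2\ell-n$ is additive over components, and we need it to be at least $2$. It equals $1$ for $K_1$, $2$ for $K_2$, and $k$ for a $K_{2,3}$-tree with $k$ copies. Any other connected triangle-free planar graph has $m\le2n-4$, so Theorem~\ref{main} gives $2\ell-n\ge\frac43$.
\end{proof}

We also obtain the optimal bound at every edge density.

\begin{cor}\label{dens}
Every triangle-free planar graph $G$ of order $n$ and size $m$ satisfies
\[\ell(G)\ge\max\Big\{n-\frac m3,\ \frac{6n-m}{8}\Big\}.\]
\end{cor}

\begin{proof}
For the first bound, delete vertices of degree at least $3$ as long as possible, then one vertex from each remaining cycle. Each deleted vertex accounts for at least three edges. The second bound can be checked on components. It holds for $K_{2,3}$-trees since $3k\ge\frac{23k+1}{8}$, and otherwise it follows from Theorem~\ref{main} since $m\le2n$.
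\end{proof}

Disjoint unions of copies of $K_{2,3}$ and isolated vertices attain the first bound. The disjoint union of one $G_k$, $k\ge2$, and any number of copies of $K_{2,3}$ has $\ell=\lceil\frac{6n-m}{8}\rceil$. Together these graphs approach every ratio $\frac mn\in[0,2]$. The bound $\frac{9n-2m}{11}$ is the average of the two bounds of Corollary~\ref{dens} with weights $\frac3{11}$ and $\frac8{11}$. Chappell's conjecture for planar graphs with triangles is not addressed here.

The proof of Theorem~\ref{main} rests on a bound for graphs without $K_{2,3}$.

\begin{theo}\label{free}
Let $G$ be a connected triangle-free planar graph of order $n$ and size $m$ with no subgraph isomorphic to $K_{2,3}$. Then $\ell(G)\ge n-\frac{m+1}{4}$.
\end{theo}

Equality holds for $K_{1,3}$. The same expression bounds the largest induced forest of a connected subcubic graph other than $K_4$~\cite{AMT}. As in~\cite{AMT,DMP}, we study a minimal counter-example to a bound that is linear in $n$ and $m$. We use pendant vertices to restrict degrees in the forest; they play the role of the chains of~\cite{DMP} and of the degree constraints of~\cite{JP}. Theorem~\ref{free} is proved in Section~\ref{sfree}. In Section~\ref{smain} we show that a minimal counter-example to Theorem~\ref{main} contains only one kind of $K_{2,3}$, delete one vertex from each, and apply Theorem~\ref{free}.

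\section{Proof of Theorem~\ref{free}}\label{sfree}
We write $|H|$ and $\|H\|$ for the order and size of a graph $H$, and $d(v)$ for the degree of a vertex $v$. The terms \emph{$d$-vertex}, \emph{$d^+$-vertex} and \emph{$d^-$-vertex} refer to degree exactly, at least and at most $d$. A \emph{leaf} is a $1$-vertex. The \emph{sides} of a bridge of a connected graph are the two components left by its removal, and the bridge is \emph{proper} if both have at least two vertices. An \emph{optimal set} of $H$ is a set of $\ell(H)$ vertices inducing a linear forest. Put
\[\tau(H)=4\ell(H)-4|H|+\|H\|,\qquad \sigma(H)=6\ell(H)-5|H|+\|H\|.\]
Both are integers and are additive over components. Theorem~\ref{free} states that $\tau\ge-1$, and Theorem~\ref{main} that $\sigma\ge0$. The next two observations serve in both proofs; we use part (a) of the first without further mention.

\begin{obs}\label{basic}
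Let $H$ be a graph.
\begin{enumerate}[label=(\alph*)]
\item For every vertex $v$, we have $\tau(H)\ge\tau(H-v)+d(v)-4$ and $\sigma(H)\ge\sigma(H-v)+d(v)-5$.
\item Attaching a new leaf to a $1^-$-vertex, or subdividing an edge between two $2$-vertices, increases $\tau$ by at least $1$ and $\sigma$ by at least $2$.
\item Every leaf belongs to some optimal set.
\end{enumerate}
\end{obs}

Indeed, in (b) the new vertex can be added to any optimal set, and in (c) a leaf missing from an optimal set can be exchanged with its neighbour.

Let $P$ be an induced subgraph of a graph and $y$ a vertex outside $P$. We denote by $P+y$ the subgraph induced by $P$ and $y$, and by $P\oplus y$ the graph $P+y$ with a new leaf attached to $y$. We say that $y$ \emph{fits} $P$ if $P$ has an optimal set $F$ such that $F\cup\{y\}$ induces a linear forest in which $y$ has degree at most $1$. If it does not, then $\ell(P\oplus y)=\ell(P)+1$. This gives part (a) below, and parts (b) and (c) follow by taking unions of optimal sets.

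\begin{obs}\label{fit}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Suppose $y$ has $e$ neighbours in $P$ and does not fit $P$. Then $\tau(P\oplus y)=\tau(P)+e-3$ and $\sigma(P\oplus y)=\sigma(P)+e-3$. If $e=1$, then also $\tau(P+y)=\tau(P)-3$ and $\sigma(P+y)=\sigma(P)-4$.
\item If $y$ fits two disjoint subgraphs $P_1,P_2$ with no edge between them, then $P_1$, $P_2$ and $y$ together contain an induced linear forest of order $\ell(P_1)+\ell(P_2)+1$.
\item Let $pq$ be a bridge of $H$ with sides $A\ni p$ and $B\ni q$. If $q$ fits $A$ and $p$ fits $B$, then $\ell(H)=\ell(A)+\ell(B)$.
\end{enumerate}
\end{obs}

Let $\mathcal F$ be the class of triangle-free planar graphs with no $K_{2,3}$ subgraph, and let $\nu(H)$ be the number of $2^+$-vertices of $H$. Suppose that $G$ is a counter-example to Theorem~\ref{free} with $\nu(G)$ minimum, so $\tau(G)\le-2$. A connected graph $H\in\mathcal F$ is \emph{small} if $\nu(H)<\nu(G)$. Small graphs satisfy $\tau\ge-1$, and those with $\tau=-1$ are called \emph{tight}. As $\tau(K_1)=0$ and $\tau(K_2)=1$, a tight graph has at least three vertices. A vertex is \emph{unavoidable} if it lies in every optimal set.

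\begin{obs}\label{unav}
If $v$ is unavoidable in a small graph $H$, then $\tau(H)=\tau(H-v)+d(v)\ge0$. If moreover $\tau(H)=0$, then every component of $H-v$ is tight and is joined to $v$ by exactly one edge.
\end{obs}

This holds because $H-v$ has at most $d(v)$ components, all of them small.

\begin{lemm}\label{bridge}
Let $H\in\mathcal F$ be connected, with $\nu(H)\le\nu(G)$ and $\tau(H)\le-1$. If $H$ has a proper bridge, then $\tau(H)=-1$ and some bridge of $H$ has two tight sides.
\end{lemm}

\begin{proof}
Let $pq$ be a proper bridge with sides $A\ni p$ and $B\ni q$. The graphs $A$, $B$, $A+q$ and $B+p$ are small. If $\ell(H)=\ell(A)+\ell(B)$, then $\tau(H)=\tau(A)+\tau(B)+1$, so $A$ and $B$ are tight and $\tau(H)=-1$.

Otherwise $\ell(H)=\ell(A)+\ell(B)-1$, that is, $\tau(H)=\tau(A)+\tau(B)-3$. Then $p$ and $q$ are unavoidable in $A$ and $B$ respectively, so $\tau(A),\tau(B)\ge0$. By Observation~\ref{fit}(c) we may assume that $q$ does not fit $A$, whence $\tau(A)=\tau(A+q)+3\ge2$. It follows that $\tau(B)=0$ and $\tau(H)=-1$. By Observation~\ref{unav}, some proper bridge of $H$ at $q$ has a tight side. That bridge must fall in the first case.
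\end{proof}

\begin{lemm}\label{subcubic}
The graph $G$ has no proper bridge and no $4^+$-vertex.
\end{lemm}

\begin{proof}
The first assertion follows from Lemma~\ref{bridge}. Let $t$ be a vertex of degree $d\ge4$, and let $r$ be the number of tight components of $G-t$. Each of them is joined to $t$ by at least two edges, so $d\ge2r$. Also $-2\ge\tau(G)\ge-r+d-4$. Hence $d=4$ and $r=2$, and $G-t$ consists of two tight graphs $Q_1,Q_2$, each containing two neighbours of $t$. The graph $Q_i\oplus t$ is small, so $\tau(Q_i\oplus t)\ne-2$ and $t$ fits $Q_i$. By Observation~\ref{fit}(b), $\tau(G)=\tau(Q_1)+\tau(Q_2)+4=2$, a contradiction.
\end{proof}

We now turn to leaves in subcubic graphs.

\begin{lemm}\label{claw}
Let $T$ be a tight subcubic graph, and let $x$ be a leaf of $T$ whose neighbour $y$ lies on no cycle. Then $T-y$ has exactly three components $\{x\},A_1,A_2$. If $w_i$ is the neighbour of $y$ in $A_i$, then every component of $A_i-w_i$ is tight and is joined to $w_i$ by exactly one edge.
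\end{lemm}

\begin{proof}
If $d(y)\le2$, then $\tau(T)\ge\tau(T-x)+1\ge0$ by Observation~\ref{basic}(b). So $d(y)=3$ and there are three components. The same argument shows that $\tau(T-A_i)\ge0$. If some optimal set of $A_i$ omitted $w_i$, we would have $\tau(T)=\tau(A_i)+\tau(T-A_i)+1\ge0$. So $w_i$ is unavoidable in $A_i$, and $\tau(A_i)\ge0$. Deleting $y$ gives $-1\ge\tau(A_1)+\tau(A_2)-1$. Thus $\tau(A_i)=0$, and Observation~\ref{unav} applies.
\end{proof}

\begin{lemm}\label{leaf}
Let $H\in\mathcal F$ be connected and subcubic, with $\nu(H)\le\nu(G)$. If a vertex on a cycle of $H$ is adjacent to a leaf, then $\tau(H)\ge0$.
\end{lemm}

\begin{proof}
Let $H$ be a counter-example of minimum order. By minimality, Lemma~\ref{claw} applies to every leaf of every tight subgraph of $H$ with fewer vertices. If $H$ had a proper bridge, Lemma~\ref{bridge} would give a bridge with two tight sides, and the side containing the cycle would be a smaller counter-example. So $H$ has no proper bridge. Being subcubic, it consists of a $2$-connected graph with some leaves attached. In particular, deleting one $2^+$-vertex of $H$ leaves a connected graph and possibly one isolated vertex.

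Call a vertex a \emph{stem} if it is adjacent to a leaf. Let $y$ be any stem, $x$ its leaf, and $z_1,z_2$ its other neighbours, with $d(z_1)\ge d(z_2)\ge2$.
\begin{itemize}
\item Suppose $d(z_1)=3$ and $d(z_2)=2$. By Observation~\ref{basic}(b), applied twice, $\tau(H-z_1)\ge\tau(H-\{z_1,x,y\})+2\ge1$. So $\tau(H)\ge0$, a contradiction.

\item Suppose $d(z_1)=d(z_2)=2$, and let $T=H-\{z_1,x,y\}$. As above $\tau(H)\ge\tau(T)+2-2$, so $T$ is tight. Apply Lemma~\ref{claw} to its leaf $z_2$, whose neighbour in $T$ we call $v$. One of the components $A_1,A_2$ of $T-v$ contains no neighbour of $z_1$. It is attached to $v$ by a bridge of $H$, so it is a leaf. Thus $v$ is a stem. It is adjacent to the $2$-vertex $z_2$, so by the first case it is again adjacent to two $2$-vertices.

Repeating this, we see that $H$ is a cycle of length $2k\ge4$ with a leaf attached to every second vertex. Deleting $\lceil k/2\rceil$ of its $2$-vertices, so that each stem loses a neighbour, leaves a linear forest. Hence $\tau(H)\ge3k-4\lceil k/2\rceil\ge0$, a contradiction.
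\end{itemize}
So no stem is adjacent to a $2$-vertex, and $d(z_1)=d(z_2)=3$. We have $\tau(H)\ge\tau(H-\{z_1,x\})$, so the component of $H-\{z_1,x\}$ containing $y$ is tight, and $y$ is a leaf in it. Let $W=H-\{x,y,z_1,z_2\}$. By Lemma~\ref{claw}, the two neighbours of $z_2$ in $W$ lie in different components of $W$. By symmetry the same holds for $z_1$. A component of $W$ adjacent to only one of $z_1,z_2$ is therefore a leaf of $H$.

Let $A$ be a component of $W$ adjacent to both; there is one since $y$ lies on a cycle. Let $a_i$ be the neighbour of $z_i$ in $A$. By Lemma~\ref{claw}, every component of $A-a_2$ is tight and joined to $a_2$ by one edge. It must contain $a_1$, as $H$ has no proper bridge.

Suppose $a_1\ne a_2$. Then $T=A-a_2$ is tight and $a_2$ has exactly one neighbour in $A$. By symmetry so does $a_1$. Hence $a_1$ is a $2$-vertex of $H$ and a leaf of $T$. Let $v$ be its neighbour in $T$. Of the two components of $T-v$ other than $\{a_1\}$ given by Lemma~\ref{claw}, one contains no neighbour of $a_2$, so it is a leaf of $H$. Then $v$ is a stem adjacent to a $2$-vertex, a contradiction.

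Thus $a_1=a_2$ and $A=\{a_1\}$. As $H$ contains no $K_{2,3}$, there is only one such component. So $z_1$ is a stem adjacent to the $2$-vertex $a_1$, again a contradiction.
\end{proof}

\begin{lemm}\label{cubic}
The graph $G$ is cubic and has no bridge.
\end{lemm}

\begin{proof}
The stars with at most three edges, including $K_1$, satisfy $\tau\ge-1$. So by Lemma~\ref{subcubic} every $2^+$-vertex of $G$ lies on a cycle, and by Lemma~\ref{leaf} there is no leaf. If $G$ had a $2$-vertex, attaching a leaf to it would give a graph $H$ with $\nu(H)=\nu(G)$ and $\tau(H)\le\tau(G)+1\le-1$, contrary to Lemma~\ref{leaf}.
\end{proof}

It remains to find a reducible face. For a vertex set $S$, let $\partial(S)$ be the number of edges leaving $S$. Choose an inclusion-minimal set $A\subsetneq V(G)$ with $|A|\ge2$ and $\partial(A)\le3$; note that the complement of a vertex has these properties. As $G$ is cubic and triangle-free, $|A|\ge5$. By minimality, $\partial(A)=3$ and the three edges have distinct ends in $A$. Since $G$ has no bridge, $G-A$ is connected. Contracting it to a vertex $v^*$ gives a simple cubic plane graph $G^*$ in which
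\begin{equation}\label{cut}
\partial(S)\ge4\quad\text{whenever}\quad 2\le|S|\le|G^*|-2 .
\end{equation}
Hence $G^*$ is $3$-connected and triangle-free, and each of its $4$-cycles bounds a face. A connected induced subgraph of $G^*$ stays connected when $v^*$ is replaced by $G-A$.

We choose a face of $G^*$ as follows. If some $4$-face avoids $v^*$, we take it. Otherwise we use Euler's formula: the sum of $6-|f|$ over all faces $f$ is $12$. The three faces at $v^*$ contribute at most $6$, and the other faces at neighbours of $v^*$ contribute at most $3$. So we can take a $5$-face that avoids $v^*$ and its neighbours.

Let $C=v_1\dots v_k$ bound the chosen face, and let $w_i$ be the neighbour of $v_i$ outside $C$. The $w_i$ are distinct, because $G^*$ has no triangle and two faces cannot share two consecutive edges. We may assume that $v^*\notin\{w_1,\dots,w_{k-1}\}$.

By~\eqref{cut}, the graph $R=G^*-V(C)$ is connected and has no bridge, so it is $2$-connected. The face of $R$ containing $C$ is bounded by a cycle $D$ through $w_1,\dots,w_k$ in this order. Each $w_i$ has degree $2$ in $R$, so it lies on exactly one other face $g_i$ of $R$, and it can be adjacent to $w_j$ only if $j\equiv i\pm1\pmod k$. If $k=5$, the $w_i$ are pairwise non-adjacent, as no $4$-face avoids $v^*$.

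\begin{itemize}
\item Suppose $k=4$ and $w_2$ is adjacent to $w_1$ or $w_3$, say to $w_3$. Only four edges leave $V(C)\cup\{w_2,w_3\}$, so by~\eqref{cut} its complement is connected in $G^*$, and hence in $G$. In $G-\{v_4,w_2\}$, the path $v_1v_2v_3w_3$ consists of $2$-vertices, and its two outer neighbours are distinct. Contracting two of its edges gives a connected triangle-free planar graph $H$. Two adjacent $2$-vertices lie in no $K_{2,3}$, so $H$ is small. By Observation~\ref{basic}, $\tau(G)\ge\tau(H)+2-2\ge-1$, a contradiction.

\item Otherwise $w_1,\dots,w_{k-1}$ are pairwise non-adjacent. We claim that $g_1,\dots,g_{k-1}$ are distinct. Suppose $g_i=g_j$. Take an arc of $D$ between $w_i$ and $w_j$ that contains at most one other vertex $w_h$; if $k=4$, take the arc avoiding $w_4$. Some closed curve meets $R$ exactly in $w_i$ and $w_j$, and the set $S$ of vertices of $R$ on the side of this arc has $\partial(S)\le3$ in $G^*$. By~\eqref{cut}, the arc is $w_iw_j$ or $w_iw_hw_j$, which is impossible.

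So for $i\le k-1$, the boundary of $g_i$ joins the two neighbours of $w_i$ in $R$ by a path avoiding $w_1,\dots,w_{k-1}$. Hence $R-\{w_1,\dots,w_{k-1}\}$ is connected. Delete from $G$ the $k-1$ pairwise non-adjacent vertices $v_k,w_1,\dots,w_{k-2}$, and then delete $v_1,\dots,v_{k-2}$ in turn. The resulting graph $H$ is connected, $v_{k-1}$ is a leaf of $H$, and its neighbour $w_{k-1}$ lies on a cycle of $H$. By Observation~\ref{basic} and Lemma~\ref{leaf},
\[\tau(G)\ge\tau(H)+(k-2)-(k-1)\ge-1,\]
a contradiction.
\end{itemize}
This proves Theorem~\ref{free}.

\section{Proof of Theorem~\ref{main}}\label{smain}
In this section a \emph{copy} is a subgraph isomorphic to $K_{2,3}$; in a triangle-free graph it is induced. Its \emph{poles} are the two vertices of the smaller part, its \emph{middle vertices} are the other three, and its \emph{links} are the edges leaving it. A planar graph has no $K_{3,3}$ minor, so
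\begin{equation}\label{planar}
\text{no connected subgraph disjoint from a copy is adjacent to all its middle vertices.}
\end{equation}
In particular, a vertex outside a copy has at most two neighbours in it.

We call $K_{2,3}$-trees \emph{bad}. An \emph{end-copy} of a bad graph is one of its defining copies that meets at most one of the added edges. An edge $xy$ is \emph{light} if $d(x)+d(y)\le4$, and a connected graph is \emph{light} if it is $K_1$ or has a light edge. A bad graph has no $1^-$-vertex and is not light.

\begin{obs}\label{bad}
A bad graph satisfies $\sigma=-1$, and any two of its vertices are omitted by a common optimal set.
\end{obs}

\begin{proof}
Any three vertices of $K_{2,3}$ induce a linear forest, and no four do. Root the tree of copies at the copy containing one of the two given vertices. In each copy omit two vertices, including the given vertices that it contains and its end of the edge towards the root. What remains is an induced linear forest with three vertices in each copy.
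\end{proof}

We prove a slightly stronger statement than Theorem~\ref{main}: \emph{a connected triangle-free planar graph that is not bad satisfies $\sigma\ge0$, and $\sigma\ge1$ if it is light.} Let $G$ be a counter-example of minimum order; then $G\ne K_1$, as $\sigma(K_1)=1$. For every triangle-free planar graph $H$ with fewer vertices, $\sigma(H)$ is at least the number of light components minus the number of bad components.

\begin{lemm}\label{links}
In every copy $K$ of $G$, at least three vertices are incident with links. If $G-K$ is connected, then $K$ has at least four links.
\end{lemm}

\begin{proof}
Suppose that $K$ has $j\ge1$ links, incident with at most two of its vertices. Three vertices of $K$ without links can be added to an optimal set of $G-K$, so $\sigma(G)\ge\sigma(G-K)+j-1$. The graph $G-K$ has at most $j-1$ bad components, since otherwise $G$ is bad. Hence $\sigma(G)\ge0$. If $G$ has a light edge, then either this edge lies in $G-K$, or it joins $K$ to a leaf, which is isolated in $G-K$. In both cases $\sigma(G)\ge1$. This is a contradiction.

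Now suppose that $G-K$ is connected and $K$ has exactly three links. By~\eqref{planar}, their ends in $K$ are either two poles and a middle vertex $z$, or two middle vertices and a pole $z$. Let $H$ be obtained by deleting the four vertices of $K-z$. It is connected and $z$ is a leaf of $H$, so it is not bad. It is light if $G$ is. Take an optimal set of $H$ containing $z$ and add the two vertices of $K$ without links. This gives a linear forest, so $\sigma(G)\ge\sigma(H)+12-20+8=\sigma(H)$, a contradiction.
\end{proof}

\begin{lemm}\label{endcopy}
Let $Q$ be a bad induced subgraph of $G$ such that $G-Q$ is connected. Then $G-K$ is connected for every end-copy $K$ of $Q$. At least four edges leave $Q$, and at least six if $Q$ is not a single copy. Moreover, for every vertex $v$, the graph $G-v$ has no bad component.
\end{lemm}

\begin{proof}
If $Q\ne K$, then $Q-K$ is connected and contains another end-copy of $Q$, which has a link to $G-Q$ by Lemma~\ref{links}. So $G-K$ is connected, and $K$ has at least four links, of which at most one stays in $Q$. This gives the bounds. If $Q$ were a bad component of $G-v$, then $G-Q$ would be connected and $v$ would have three neighbours in an end-copy, which is impossible.
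\end{proof}

\begin{lemm}\label{degrees}
The graph $G$ is not light, and all its vertices have degree $2$, $3$ or $4$.
\end{lemm}

\begin{proof}
We use the last assertion of Lemma~\ref{endcopy} throughout. If $v$ is a $5^+$-vertex, then $\sigma(G)\ge\sigma(G-v)\ge0$, and $G-v$ has a light component if $G$ is light. So there is no such vertex.

Suppose that $xy$ is a light edge with $d(x)\le d(y)$. If $x$ is a leaf and $d(y)\le2$, then $\sigma(G)\ge\sigma(G-x)+2\ge2$. Otherwise exactly two edges leave $\{x,y\}$, and they go to distinct vertices $p,q$ with $d(p)\ge d(q)$. We may assume that $q$ is adjacent to $y$. If $d(p)=1$, then $G$ is $K_{1,3}$ or a path, and $\sigma(G)\ge1$. So $d(p)\ge2$.

Let $H=G-\{p,x\}$. By Observation~\ref{basic}(b), $\sigma(G-p)\ge\sigma(H)+2$. No component of $H$ is bad, as $y$ is a leaf of $H$, so $\sigma(H)\ge0$. If $d(q)\le3$, then $yq$ is light in $H$ and $\sigma(H)\ge1$. If $d(q)\le2$, then $q$ is a $1^-$-vertex of $H-y$ and $\sigma(H)\ge\sigma(H-y)+2\ge2$. In all cases $\sigma(G-p)\ge6-d(p)$, whence $\sigma(G)\ge1$, a contradiction.

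So $G$ is not light. A leaf would now be adjacent to a $4$-vertex $v$, and we would have $\sigma(G)\ge\sigma(G-v)-1\ge0$.
\end{proof}

It follows that $\sigma(G)\le-1$, and that $\sigma(G-z)\le0$ for every $4$-vertex $z$. Call a $4$-vertex $y$ of a connected graph $H$ \emph{balanced} if $H-y$ splits into two parts, with no edge between them, each containing two neighbours of $y$.

\begin{lemm}\label{cutv}
Let $H$ be a connected induced subgraph of $G$ with $\sigma(H)\le0$, such that deleting a cut-vertex of $H$ never leaves a bad component. Then $H$ has no proper bridge and no balanced vertex.
\end{lemm}

\begin{proof}
Let $pq$ be a proper bridge with sides $A\ni p$ and $B\ni q$. Both $p$ and $q$ are cut-vertices, so $\sigma(A),\sigma(B)\ge0$. If $q$ fits $A$ and $p$ fits $B$, then $\sigma(H)=\sigma(A)+\sigma(B)+1\ge1$. So we may assume that $q$ does not fit $A$. The graph $A+q$ has a leaf and is not bad, so $\sigma(A)=\sigma(A+q)+4\ge4$. Then $\sigma(H)\ge\sigma(H-q)-3\ge\sigma(A)-3\ge1$, a contradiction.

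Let $y$ be balanced, with parts $P_1,P_2$; again $\sigma(P_i)\ge0$. If $y$ fits both parts, then $\sigma(H)=\sigma(P_1)+\sigma(P_2)+5\ge5$. So we may assume that $y$ does not fit $P_1$. The graph $P_1\oplus y$ is light and has fewer vertices than $G$, so $\sigma(P_1)=\sigma(P_1\oplus y)+1\ge2$. Then $\sigma(H)\ge\sigma(P_1)+\sigma(P_2)-1\ge1$, a contradiction.
\end{proof}

By Lemmas~\ref{endcopy} and~\ref{degrees}, this applies to $H=G$ and shows that $G$ is $2$-connected. A copy is \emph{thin} if one of its middle vertices is a $2$-vertex of $G$.

\begin{lemm}\label{thin1}
In a thin copy, both poles are $4$-vertices and exactly one middle vertex is a $2$-vertex.
\end{lemm}

\begin{proof}
Let $a,b$ be the poles and $u$ a middle $2$-vertex. By Lemma~\ref{links} some pole, say $a$, has a link and so is a $4$-vertex. If $d(b)=3$, then $ub$ is light in $G-a$, and $\sigma(G-a)\ge1$, a contradiction.

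Suppose there is a second middle $2$-vertex $u'$, and let $H=G-\{a,b,u,u'\}$. Deleting $a$ and $b$ isolates $u$ and $u'$, so $\sigma(G)\ge\sigma(H)$ and $H$ has a bad component. Only four edges leave $\{a,b,u,u'\}$, so by Lemma~\ref{endcopy} this component is all of $H$. By Observation~\ref{bad}, some optimal set of $H$ omits the two neighbours of $a$ in $H$. Adding $u,a,u'$ gives $\sigma(G)\ge-1+18-20+8>0$, a contradiction.
\end{proof}

\begin{lemm}\label{two}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Let $K$ be a copy such that $G-K$ is connected. If a vertex $w\notin K$ has two neighbours in $K$, then $G-K-w$ is disconnected.
\item If $G-\{y,z\}$ is disconnected, then it has no bad component.
\item If $z$ is a $4$-vertex, then $G-z$ has no proper bridge and no balanced vertex.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) By~\eqref{planar}, $K$ is thin. By Lemma~\ref{thin1}, both poles $a,b$ and exactly two middle vertices $s,s'$ have links. The vertex $w$ is adjacent to one of the pairs $\{a,b\}$ and $\{s,s'\}$, and the links of the other pair go to $G-K-w$. If this graph were connected, contracting it would give, with $a,b,s,s',w$, a $K_{3,3}$ minor.

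(b) Let $Q$ be a bad component. As $G$ is $2$-connected, every component is adjacent to both $y$ and $z$, so $G-Q$ is connected. By Lemmas~\ref{links} and~\ref{endcopy}, every end-copy of $Q$ has at least three links to $\{y,z\}$, hence at least one to each of $y$ and $z$. Let $K$ be an end-copy, with two links to $y$, say. Either $Q-K$ is empty, or it is connected and contains another end-copy, which is adjacent to $z$. So $G-K-y$ is connected, contrary to (a).

(c) By (b), Lemma~\ref{cutv} applies to $G-z$.
\end{proof}

\begin{lemm}\label{thin2}
In a thin copy with poles $a,b$, middle $2$-vertex $u$ and other middle vertices $s,s'$, the following hold:
\begin{enumerate}[label=(\alph*)]
\item $a$ and $b$ have no fourth common neighbour;
\item $s$ and $s'$ are $3$-vertices;
\item $s$ and $s'$ have no common neighbour other than $a$ and $b$.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) Suppose $w$ is a fourth common neighbour. By Lemma~\ref{thin1}, $s$, $s'$ and $w$ are $3^+$-vertices. The path $aub$ is a component of $G-\{s,s',w\}$, and has $\sigma=5$. By $2$-connectivity and~\eqref{planar}, every other component is adjacent to exactly two of $s,s',w$, so it is not bad by Lemma~\ref{two}(b). Each of the three vertices is adjacent to such a component. Hence one of them is adjacent to two components, and is a $4$-vertex. Therefore $\sigma(G)\ge5-1-2-2=0$, a contradiction.

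(b) Let $H$ be obtained from $G-\{s,s'\}$ by contracting $au$ into $a$. By (a), $H$ is triangle-free. The edge $ab$ is light in $H$, and no other component is bad, by Lemma~\ref{two}(b). So $\sigma(G-\{s,s'\})\ge\sigma(H)+2\ge3$, and $-1\ge\sigma(G)\ge d(s)+d(s')-7$. With Lemma~\ref{thin1} this gives $d(s)=d(s')=3$.

(c) Suppose $w$ is a third common neighbour. If $d(w)\le3$, then $G-\{a,b\}$ has the isolated vertex $u$, the light edge $sw$, and no bad component. So $\sigma(G)\ge2-2=0$. If $d(w)=4$, then $u,s,s'$ are isolated in $G-\{a,b,w\}$. By~\eqref{planar}, applied to the copy with poles $s,s'$ and middle vertices $a,b,w$, every other component is adjacent to only two of $a,b,w$, so it is not bad. Thus $\sigma(G)\ge3-3=0$. Both cases are contradictions.
\end{proof}

\begin{lemm}\label{allthin}
Every copy in $G$ is thin.
\end{lemm}

\begin{proof}
Let $K$ be a copy with poles $a,b$ whose middle vertices $s_1,s_2,s_3$ all have links. By~\eqref{planar}, $G-K$ is disconnected. A pole has at most one link, and a middle vertex has at most two. Let $P$ be a component of $G-K$.

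If $P$ is a single vertex, then it is a $2$-vertex adjacent to both poles or to two middle vertices. In either case it lies in a thin copy, which violates Lemma~\ref{thin2}(a) or (c) respectively. So $|P|\ge2$.

Suppose that $P$ has only two neighbours $y,z$ in $K$. If each of them has two links to $P$, then both are middle $4$-vertices and $y$ is balanced in $G-z$. If one of them is a $4$-vertex and the other has a single link to $P$, then deleting the former makes this link a proper bridge. Both situations contradict Lemma~\ref{two}(c). A $3$-vertex of $K$ has at most one link, so the only remaining possibility is that $y$ and $z$ are $3$-vertices. They are then middle vertices, say $s_1$ and $s_2$.

A component adjacent to $s_3$ must now be adjacent to a pole, say $a$, which is thus a $4$-vertex. In $G-a$, the only edges leaving $P+s_1+s_2$ are $s_1b$ and $s_2b$. So $bs_3$ is a proper bridge of $G-a$ if $d(b)=3$, and $b$ is balanced in $G-a$ if $d(b)=4$. This again contradicts Lemma~\ref{two}(c).

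Hence every component of $G-K$ has at least three neighbours in $K$, and by~\eqref{planar} one of them is a pole. So there are exactly two components $P$ and $P'$. Up to symmetry, their neighbourhoods are $\{a,s_1,s_3\}$ and $\{b,s_2,s_3\}$. Put $A=P+s_1$ and $B=P'+s_2$; these are the components of $G-\{a,b,s_3\}$.

Exactly four edges leave $A$, two of them to $a$, and both $G-A$ and $G-A-a$ are connected. By Lemmas~\ref{endcopy} and~\ref{two}(a), $A$ is not bad. So $\sigma(A)\ge0$, and similarly $\sigma(B)\ge0$. Deleting $a$, $b$ and $s_3$ gives $\sigma(G)\ge\sigma(A)+\sigma(B)-5$, whence $\sigma(A)+\sigma(B)\le4$. If one of $a,b,s_3$ fits both $A$ and $B$, then by Observation~\ref{fit}(b) this lower bound on $\sigma(G)$ improves by $6$, a contradiction. We find such a vertex using Observation~\ref{fit}(a).
\begin{itemize}
\item Suppose $\sigma(A),\sigma(B)\le3$. The graphs $A+s_3$ and $B+s_3$ have a leaf, so they satisfy $\sigma\ge0$. Hence $s_3$ fits $A$ and $B$.
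\item Otherwise, we may assume that $\sigma(A)=4$ and $\sigma(B)=0$. The edge $bs_1$ is light in $A+b$, so $\sigma(A+b)\ne0$ and $b$ fits $A$. The graph $B\oplus b$ has a leaf, so $\sigma(B\oplus b)\ne-1$ and $b$ fits $B$.\qedhere
\end{itemize}
\end{proof}

We can now conclude. By Lemmas~\ref{thin1}, \ref{thin2} and~\ref{allthin}, in every copy the poles have degree $4$ and the middle vertices have degrees $2,3,3$. Distinct copies are vertex-disjoint. Indeed, two copies sharing a middle vertex share a pole, and two copies sharing a pole share at least two middle vertices. If their second poles coincide, this contradicts Lemma~\ref{thin2}(a); if they differ, it contradicts Lemma~\ref{thin2}(c).

Form an auxiliary graph on the set of all poles, joining two poles if they lie in the same copy or are adjacent in $G$. It is a union of two matchings, so it is bipartite. Let $X$ be one class of a bipartition. Then $X$ is an independent set of $4$-vertices containing exactly one pole of each copy. Thus $G-X$ contains no $K_{2,3}$, and
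\[\sigma(G)\ge\sigma(G-X)-|X|.\]
For each copy $K$, the star $K-X$ lies in one component of $G-X$. Let $Q$ be a component containing $k$ of these stars, and put
\[\Delta_Q=4|Q|-2\|Q\|=\sum_{v\in Q}\big(4-d_Q(v)\big).\]
All terms of this sum are non-negative. The middle vertices of each star have degrees at most $1,2,2$ in $Q$, so $\Delta_Q\ge7k$. By Theorem~\ref{free},
\[4\sigma(Q)=6\tau(Q)+\Delta_Q\ge\Delta_Q-6 .\]
If $k\ge2$, this gives $\sigma(Q)\ge\frac{7k-6}{4}\ge k$. If $k\le1$ and $|Q|\ge3$, then $\Delta_Q\ge8$ by Euler's formula, so the integer $\sigma(Q)$ is at least $1$. Finally, $\sigma(K_1)=1$ and $\sigma(K_2)=3$. Hence $\sigma(Q)\ge k$ in all cases. Summing over the components gives $\sigma(G-X)\ge|X|$, so $\sigma(G)\ge0$. This contradiction proves Theorem~\ref{main}.

\end{document}
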